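\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VB}{\mathcal{VB}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Higher vector bundles over Lie groupoids and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A higher vector bundle is a simplicial vector bundle that satisfies the Kan condition. Those of order one over a Lie groupoid are the $\VB$-groupoids, whose isomorphism classes match those of $2$-term representations up to homotopy. In higher order, the analogous statement is false.

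We classify all higher vector bundles over an arbitrary higher Lie groupoid up to isomorphism. For a fixed underlying complex, the moduli set is a product of two factors: the gauge classes of representations up to homotopy, and the classes of what we call marked cores. The second factor is a point in order one.

We show that the marked core is trivial exactly when the bundle has a cleavage. Hence every bundle with a cleavage has a normal weakly flat one and is a semidirect product. Finally, we classify regular bundles by a representation up to homotopy with zero differential, together with one arbitrary vector bundle on each manifold of simplices.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold and let $V$ be a simplicial vector bundle over it. By the Dold--Kan theorem, $V$ can be rebuilt from its normalized complex $E$, and every nonnegatively graded complex of vector bundles arises in this way.

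Now replace $M$ by a Lie groupoid $G\rightrightarrows M$. One expects the complex $E$ to acquire an action of $G$, and the appropriate kind of action is a representation up to homotopy in the sense of Arias Abad and Crainic \cite{AC}. When $E$ has two terms, the simplicial objects in question are $\VB$-groupoids. Gracia-Saz and Mehta \cite[Corollary 6.2]{GSM} proved that the semidirect product identifies the isomorphism classes on the two sides, and del Hoyo and Ortiz \cite{dHO} extended this to an equivalence of categories.

For longer complexes, del Hoyo and Trentinaglia \cite{dHT} introduced \emph{higher vector bundles} and constructed a semidirect product $G\ltimes E$, allowing $G$ to be a higher Lie groupoid. Their theorem identifies representations up to homotopy with higher vector bundles \emph{equipped with a normal weakly flat cleavage}. The extra structure is a real restriction, since not every higher vector bundle is a semidirect product (see \cite{dHT} and \cite[\S3]{dHOS}). Trentinaglia \cite{T} attached to an arbitrary higher vector bundle a representation up to homotopy, well defined up to isomorphism, and outlined a proof that this gives an equivalence of homotopy categories. Thus the known results concern either bundles with extra structure or bundles up to weak equivalence.

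The purpose of this paper is to classify all higher vector bundles up to \emph{isomorphism}. The information that the representation up to homotopy misses lies in the \emph{core}, a sequence of vector bundles $K_n\to G_n$. For a $\VB$-groupoid, right translation identifies $K_1$ with a pullback from $M$. In general there is only a quasi-isomorphism $\psi\colon K\to t^*E$, and we call the pair $(K,\psi)$ a \emph{marked core}. Our main result, Theorem \ref{thm:main}, is a canonical bijection
\[
\left\{\begin{matrix}\text{higher vector bundles}\\ \text{with complex }E\end{matrix}\right\}\!\Big/\!\cong
\;\;\longleftrightarrow\;\;
\left\{\begin{matrix}\text{representations up to}\\ \text{homotopy on }E\end{matrix}\right\}\!\Big/\text{gauge}
\;\times\;
\left\{\begin{matrix}\text{marked cores}\\ \text{over }E\end{matrix}\right\}\!\Big/\!\sim .
\]
The two invariants are therefore complete, and they can be prescribed independently. The second factor is a point for $2$-term complexes, which recovers the correspondence of \cite{GSM}.

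The bundles with trivial marked core turn out to be exactly those that admit a cleavage in the sense of \cite{dHT}. So the existence of any cleavage implies the existence of a normal weakly flat one (Theorem \ref{thm:cleavage}). For regular bundles, the second invariant amounts to an arbitrary sequence of vector bundles $B_n\to G_n$ (Theorem \ref{thm:regular}). This extends \cite[Theorem 6.11]{GSM} to every order, and it covers all higher vector bundles over a Lie group. To our knowledge, these three theorems are new.

The preparatory results of \S\ref{sec:decomp} overlap with \cite{T}. We need an actual morphism $V\to G\ltimes E$, with control over $M$, so we prove them independently. The method adapts Serre's filtration and Brown's construction of twisted tensor products \cite{B} to smooth linear cochains. The transport of spheres in \S\ref{sec:cleavage} is a variant of the push-forward operation of \cite{dHT}.

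\subsection*{Structure of the paper}
\begin{itemize}
\item In \S\ref{sec:reps}, we fix conventions for representations up to homotopy.
\item In \S\ref{sec:hvb}, we discuss cores and two families of examples, the acyclic bundles and the semidirect products.
\item In \S\ref{sec:decomp}, we map every higher vector bundle to a semidirect product and determine how unique this map is. The underlying computation is in Appendix \ref{app}.
\item In \S\ref{sec:moduli}, we prove the three main theorems.
\item In \S\ref{sec:examples}, we apply them to proper groupoids and tangent bundles.
\end{itemize}

\section{Cochains and representations up to homotopy}\label{sec:reps}

This section reviews material from \cite{AC, GSM} in the form that we will use.

\subsection{Conventions}
Manifolds are Hausdorff and second countable. Vector bundles are real and of constant finite rank, so their modules of sections are finitely generated and projective. Graded vector bundles $E=\bigoplus_{k\ge0}E_k$ may be unbounded above. A chain map of complexes of vector bundles is a \emph{quasi-isomorphism} if it is one on each fiber. Such a map is a homotopy equivalence through bundle maps, because its cone is exact and bounded below, and therefore splits by induction on the degree.

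Throughout, $G$ is a higher Lie groupoid, that is, a simplicial manifold whose horn maps are surjective submersions. We write $d_i$ for faces, $u_j$ for degeneracies, and $\theta^*$ for the operator induced by $\theta\colon[m]\to[n]$. The face of $g\in G_n$ spanned by a nonempty subset $\alpha\subseteq[n]$ is $g_\alpha$. The vertices $0$ and $n$ of $g$ are $t(g)$ and $s(g)$. This numbering agrees with \cite{GSM} and is opposite to \cite{dHT}. We identify $M=G_0$ with the totally degenerate simplices in each $G_n$.

Let $A^p$ be the space of smooth functions on $G_p$ that vanish at degenerate simplices. Then $A$ is a differential graded algebra, with
\[
\delta=\sum(-1)^id_i^*,\qquad (f\star f')(g)=f(g_{[0,p]})\,f'(g_{[p,n]})\quad\text{for } f\in A^p,\ g\in G_n.
\]

\subsection{Representations up to homotopy}
Let $E$ be a graded vector bundle over $M$ and $L$ a differential graded left $A$-module. Define $E\otimes L$ by
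\[
(E\otimes L)^m=\prod_k\Gamma(E_k)\otimes_{A^0}L^{m+k}.
\]
A \emph{quasi-representation} on $E$ is a degree $1$ linear map $D\colon\Gamma(E)\to E\otimes A$ such that $D(ef)=De\star f+(-1)^ke\otimes\delta f$ for $e\in\Gamma(E_k)$ and $f\in A^0$. Equivalently,
\[
De=\partial e+(-1)^k\Big(R_1s^*e-t^*e+\sum_{p\ge2}R_p\,s^*e\Big),
\]
where $\partial\colon E_k\to E_{k-1}$ and $R_p\colon s^*E_k\to t^*E_{k+p-1}$ are bundle maps over $M$ and $G_p$, respectively. Here $R_1$ is the identity over $M$, and $R_p$ vanishes at degenerate simplices for $p\geq 2$. Since $\Gamma(E_k)$ is projective, quasi-representations with any prescribed $\partial$ exist. A quasi-representation acts on every $E\otimes L$ by
\[
D(e\otimes\ell)=De\star\ell+(-1)^ke\otimes\delta\ell .
\]

\begin{dfn}
A \emph{representation up to homotopy} is a quasi-representation with $D^2=0$. It is \emph{minimal} if $\partial=0$.
\end{dfn}

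\subsection{Morphisms and gauge transformations}
Let $\Hom_G(E,E')$ be the graded space of right $A^0$-linear maps $\Gamma(E)\to E'\otimes A$. An element $T$ of degree $m$ is a family of bundle maps $T_p\colon s^*E_k\to t^*E'_{k+p-m}$ over $G_p$ that vanish at degenerate simplices. It maps $E\otimes L$ to $E'\otimes L$ by $T(e\otimes \ell)=Te\star\ell$. We filter $\Hom_G(E,E')$ by letting $F^p$ consist of those $T$ with $T_q=0$ for $q<p$. The square of a quasi-representation lies in $\Hom_G(E,E)$, as does the difference of two quasi-representations.

For representations up to homotopy, $dT=D'T-(-1)^mTD$ is a differential on $\Hom_G(E,E')$. Its degree $0$ cocycles are the \emph{morphisms}. An element $T$ of degree $0$ is invertible if and only if $T_0$ is. If $E=E'$ and $T_0=\id$, then $T$ is a \emph{gauge transformation}, and $D$ is \emph{gauge-equivalent} to $TDT^{-1}$.

\section{Higher vector bundles}\label{sec:hvb}

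\subsection{The definition and the core}

\begin{dfn}[\cite{dHT}]
A \emph{higher vector bundle} over $G$ is a simplicial vector bundle $V\to G$ whose underlying map of simplicial sets is a Kan fibration. Morphisms are simplicial vector bundle maps covering $\id_G$.
\end{dfn}

We will use two standard facts about simplicial sets \cite[\S2.1.3]{L}. A map to a Kan complex that has the lifting property for all horns $\Lambda^n_k$ with $k>0$ is a Kan fibration. A Kan fibration with contractible fibers has the lifting property for all $\partial\Delta^n\subset\Delta^n$.

Write $V_g$ for the fiber over $g\in G_n$, and set
\[
K^k_g=\bigcap_{i\ne k}\ker d_i,\qquad K_g=K^n_g,\qquad Z_g=\bigcap_i\ker d_i ,
\]
all inside $V_g$. For $n=0$, these spaces are $V_g$. We call the elements of $Z_g$ \emph{spheres}. A bundle map out of $V_n$ is \emph{normalized} if it vanishes on the degenerate simplices of $V$.

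\begin{lemma}\label{lem:basic}
Let $V$ be a higher vector bundle and $g\in G_n$.
\begin{enumerate}
\item Let $Y\subseteq\Delta^n$ be a nonempty subcomplex such that $\alpha\in Y$ implies $\alpha\cup\{n\}\in Y$. Every lift of $g|_Y$ to $V$ extends to an element of $V_g$.
\item We have $\dim V_g=\sum_{\alpha\ni n}\dim K_{g_\alpha}$. The spaces $K_g$ form a subbundle $K_n\subseteq V_n$.
\item A morphism $f\colon V\to W$ that is injective on spheres is injective. If, in addition, $\rk K_n(V)=\rk K_n(W)$ for all $n$, then $f$ is an isomorphism.
\item Every bundle map from $K_n$ to a vector bundle over $G_n$ extends to a normalized bundle map on $V_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The faces outside $Y$ come in pairs $(\beta,\beta\cup\{n\})$ with $n\notin\beta$. Attach these pairs in order of increasing dimension. Each step fills the last horn of $\beta\cup\{n\}$, which proves (1). At each step, restriction of lifts is a linear surjection with kernel $K_{g_{\beta\cup\{n\}}}$. Starting from $Y=\{n\}$, we obtain the formula in (2). By induction on $n$, it shows that $\dim K_g$ is constant.

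For (3), suppose $f(v)=0$ and $v\neq0$. A nonzero face of $v$ of least dimension is a sphere killed by $f$, which is impossible. The second assertion then follows from (2).

For (4), the target is a summand of a trivial bundle, so we may take it to be $\R$. Choose any linear extension $\ell$ to $V_n$, and replace $\ell$ by $\ell-\ell\circ u_jd_j$ successively for $j=0,\dots,n-1$. These replacements do not change $\ell$ on $K_n$. Since $d_ju_j=\id$ and $u_jd_ju_i=u_iu_{j-1}d_{j-1}$ for $i<j$, the function obtained at step $j$ vanishes on the images of $u_0,\dots,u_j$.
\end{proof}

Using (4), we fix normalized retractions $r_n\colon V_n\to K_n$.

\begin{dfn}
A \emph{core complex} is a sequence of vector bundles $K_n\to G_n$ with bundle maps $\partial\colon K_n\to d_n^*K_{n-1}$ such that $\partial\partial=0$. The \emph{core} of $V$ is the core complex $K=K(V)$ with $\partial=d_n$. Its restriction $E(V)=K|_M$ is the \emph{normalized complex} of $V$.
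\end{dfn}

The kernel of $\partial$ on $K_g$ is $Z_g$. A complex $E$ over $M$ gives a core complex $t^*E$, because $td_n=t$ on $G_n$. A \emph{flag} is a sequence of simplices $g^n\in G_n$ with $d_ng^n=g^{n-1}$. Every simplex belongs to a flag, since $d_{n+1}u_n=\id$. Along a flag, a core complex becomes a complex of vector spaces. We say that a core complex is \emph{exact}, or that a chain map is a \emph{quasi-isomorphism}, if this holds along every flag.

A morphism $f$ is a \emph{weak equivalence} if $E(f)$ is a quasi-isomorphism. The bundle $V$ is \emph{acyclic} if $E(V)$ is exact. It has \emph{order at most $N$} if $E(V)_n=0$ for $n>N$, or equivalently $K_n=0$ for $n>N$. Over a Lie groupoid, the bundles of order at most $1$ are the nerves of $\VB$-groupoids.

\begin{dfn}[\cite{dHT}]
A \emph{cleavage} is a sequence of subbundles $\Sigma_n\subseteq V_n$, $n\ge1$, such that $\Sigma_g$ is a complement of $K^k_g$ for all $g\in G_n$ and all $0<k\le n$. It is \emph{normal} if it contains the degenerate simplices. It is \emph{weakly flat} if $d_nv\in\Sigma$ whenever $v\in\Sigma_n$, $n\geq 2$, satisfies the following conditions: $v_{\{n\}}=0$, $v_{[p,n]}\in\Sigma$ for $0<p<n$, and $d_iv\in\Sigma$ for $i<n$.
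\end{dfn}

Thus a cleavage provides a unique filler for each horn $\Lambda^n_k$ with $k>0$.

\subsection{Acyclic bundles}
Let $B=(B_n\to G_n)_{n\ge0}$ be any sequence of vector bundles. For $g\in G_n$, set
\[
I(B)_g=\bigoplus_{\emptyset\ne\alpha\subseteq[n]}B_{g_\alpha},\qquad
(\theta^*\xi)_\beta=\begin{cases}\xi_{\theta(\beta)}&\text{if $\theta$ is injective on $\beta$,}\\0&\text{otherwise.}\end{cases}
\]
Every lift of $g|_{\partial\Delta^n}$ extends over $g$, so $I(B)$ is an acyclic higher vector bundle. Its core is $B_n\oplus d_n^*B_{n-1}$, with $\partial(b,b')=(b',0)$, and its spheres form $B_n$. A morphism $V\to I(B)$ is the same as a sequence of normalized bundle maps $f_n\colon V_n\to B_n$, the correspondence being $f(v)_\alpha=f_{\dim\alpha}(v_\alpha)$.

\begin{lemma}\label{lem:acyclic}
Every exact core complex is isomorphic to the core of some $I(B)$. Every acyclic higher vector bundle is isomorphic to some $I(B)$.
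\end{lemma}

\begin{proof}
Let $K$ be exact, and let $B_n\subseteq K_n$ be the kernel of $\partial$. Then $B_0=K_0$, and $B_{n+1}$ is the kernel of the surjection $K_{n+1}\to d_{n+1}^*B_n$. Hence all $B_n$ are subbundles. Choose projections $p_n\colon K_n\to B_n$. The map $k\mapsto(p_nk,\partial k)$ is an isomorphism onto the core of $I(B)$.

If $V$ is acyclic, its fibers over the vertices of $G$ are contractible. So for any $y\in G_{n+1}$ and any sphere $z$ over $d_{n+1}y$, the boundary $(0,\dots,0,z)$ can be filled over $y$. This says that $K(V)$ is exact. The maps $p_nr_n$ then define a morphism $V\to I(B)$, which is an isomorphism by Lemma \ref{lem:basic}(3).
\end{proof}

\begin{ex}\label{ex:pullback}
Suppose that each $B_n$ is the pullback under $t$ of a bundle over $M$. Then the equations $\xi_{[n]}=0$ and $\sum_{i=1}^n\xi_{[n]\setminus\{i\}}=0$ define a cleavage of $I(B)$.
\end{ex}

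\subsection{Semidirect products}\label{sec:sdp}
Let $(E,D)$ be a representation up to homotopy. For $g\in G_n$, let $N_g$ be the complex of normalized real cochains on $\Delta^n$, with $A$ acting by pullback along $g$. Define $(G\ltimes E)_g$ to be the space of degree $0$ cocycles in $E\otimes N_g$. Its elements are the families $\xi\in I(t^*E)_g$ that satisfy
\begin{equation}\label{eq:cocycle}
\partial\xi_{[n]}+\sum_{p=1}^n(-1)^{n-p}R_p(g_{[0,p]})\,\xi_{[p,n]}=\sum_{i=1}^n(-1)^{n-i}\xi_{[n]\setminus\{i\}},
\end{equation}
together with the same equation on every face of positive dimension. The simplicial operators are given by pullback of cochains. Up to conventions, this is the semidirect product of \cite{dHT}. In the $2$-term case, the equations for $n=1,2$ are the target and multiplication formulas of \cite{GSM}.

\begin{prop}\label{prop:sdp}
$G\ltimes E$ is a higher vector bundle with core $t^*E$. The equations $\xi_{[n]}=0$ define a normal weakly flat cleavage.
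\end{prop}

\begin{proof}
Let $k>0$. The cochains in $E\otimes N_g$ that vanish on $\Lambda^n_k$ are supported on $[n]$ and $[n]\setminus\{k\}$. Both faces contain the vertex $0$, and these cochains form, up to signs and a shift, the cone of the identity of $E_{t(g)}$. This cone is acyclic. Hence every degree $0$ cocycle on the horn extends, and by \eqref{eq:cocycle} the extensions are parametrized by $\xi_{[n]}\in (E_n)_{t(g)}$.

The count in Lemma \ref{lem:basic}(2) now shows that the fibers have constant dimension, so they form subbundles of $I(t^*E)_n$. It follows that $G\ltimes E$ is a higher vector bundle with the stated cleavage, which is clearly normal. On the core, \eqref{eq:cocycle} reads $\xi_{[n-1]}=\partial\xi_{[n]}$. Under the hypotheses in the definition of weak flatness, it reads $\xi_{[n-1]}=0$.
\end{proof}

The degree $-1$ parts of the complexes $E\otimes N_g$ form the acyclic bundle $I(E^+)$, where $E^+_n=t^*E_{n+1}$. The operator $D$ defines a morphism
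\begin{equation}\label{eq:j}
j\colon I(E^+)\to G\ltimes E,
\end{equation}
which is given on spheres by $e\mapsto\partial e$.

\section{Decompositions of higher vector bundles}\label{sec:decomp}

\subsection{Linear cochains}
Let $V$ be a higher vector bundle, and let $L^n=L^n(V)$ be the space of normalized fiberwise linear functions on $V_n$. Then $L$ is a differential graded left $A$-module, with $\delta=\sum(-1)^id_i^*$ and
\[
(f\star\ell)(v)=f(g_{[0,p]})\,\ell(v_{[p,n]})\qquad\text{for } f\in A^p,\ v\in V_g .
\]
Set $C(V;E)=E\otimes L$. Its elements of degree $m$ are sequences of normalized bundle maps $V_n\to t^*E_{n-m}$.

Each $v\in V_g$ induces a map of differential graded modules $L\to N_g$. It follows that \emph{the morphisms $V\to G\ltimes E$ are the degree $0$ cocycles $\varphi\in C(V;E)$}, the image of $v$ being $\xi_\alpha=\varphi(v_\alpha)$. The only proper face of $v\in K_n$ that can be nonzero is $d_nv$. So, for $\varphi$ and $T$ of degree $0$ and $h$ of degree $-1$, we have
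\begin{equation}\label{eq:oncore}
(D\varphi)|_K=\partial\varphi-\varphi\partial,\qquad (Dh)|_K=\partial h+h\partial,\qquad (T\varphi)|_K=T_0\,\varphi|_K .
\end{equation}

Let $F^pL^n$ consist of the cochains that vanish on $V_g$ whenever $g=\eta^*g'$ with $g'\in G_m$ and $m<p$. These spaces form subcomplexes, and $F^pL^n=0$ for $p>n$. Moreover, $A^q\star F^pL\subseteq F^{p+q}L$. Indeed, if $g=\eta^*g'$ with $m<p+q$, then either $g_{[0,q]}$ is degenerate, or $\eta(q)\ge q$ and $g_{[q,n]}$ comes from a simplex of dimension less than $p$.

Consequently, $\gr^pL=F^pL/F^{p+1}L$ is a complex of left $A^0$-modules. The subcomplex $F^1L$ consists of the cochains that vanish over $M$. By the Dold--Kan theorem, $\gr^0L=\Gamma(E(V)^*)$, where the differential into degree $n$ is $(-1)^n\partial^*$. The following is proved in Appendix \ref{app}.

\begin{prop}\label{prop:serre}
Give $A^p\otimes_{A^0}\gr^0L$ the differential $(-1)^p\otimes\delta$. Then the product
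\[
\mu_p\colon A^p\otimes_{A^0}\gr^0L\to\gr^pL
\]
is a homotopy equivalence of complexes of left $A^0$-modules.
\end{prop}

We filter $C(V;E)$ by the subspaces $E\otimes F^pL$. This filtration and that of $\Hom_G(E,E')$ are complete.

\subsection{Existence of decompositions}
We will twice use an elementary property of a quasi-isomorphism $\mu$ of cochain complexes, which restates the acyclicity of its cone:
\begin{equation}\label{eq:cone}
\text{if } dx=0 \text{ and } \mu x=dy,\text{ then } x=dx' \text{ and } y-\mu x'=dy' \text{ for some } x',y'.
\end{equation}

\begin{thm}\label{thm:exist}
Let $V$ be a higher vector bundle.
\begin{enumerate}
\item For any quasi-isomorphism $a\colon E(V)\to(E,\partial)$, there exist a representation up to homotopy on $(E,\partial)$ and a morphism $\varphi\colon V\to G\ltimes E$ with $E(\varphi)=a$.
\item For any weak equivalence $\varphi\colon V\to G\ltimes E$ and any representation up to homotopy $E'$, the map
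\[
F^p\Hom_G(E,E')\to F^pC(V;E'),\qquad T\mapsto T\varphi,
\]
is a quasi-isomorphism for every $p\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $E$ and $E'$ are complexes equipped with quasi-representations, and that $\varphi\in C(V;E)^0$ reduces modulo $F^1$ to a quasi-isomorphism $a$. We have
\[
\gr^p\Hom_G(E,E')=E'\otimes\big(A^p\otimes_{A^0}\Gamma(E^*)\big),\qquad \gr^pC(V;E')=E'\otimes\gr^pL .
\]
On both spaces, the quasi-representations induce the tensor product differential. On the first space, this is $T\mapsto\partial T-(-1)^{|T|}T\partial$. The map induced by $T\mapsto T\varphi$ is
\[
\mu=1\otimes\big(\mu_p\circ(1\otimes a^*)\big).
\]
Since $a^*$ and $\mu_p$ are $A^0$-linear homotopy equivalences, $\mu$ is a quasi-isomorphism. This proves (2), because a complete filtered complex with acyclic graded pieces is acyclic.

For (1), choose a quasi-representation $D$ extending $\partial$ and an element $\varphi$ lifting $a$. Then $D^2$ and $D\varphi$ lie in $F^1$. Suppose that both lie in $F^p$, with $p\ge1$, and let $x$ and $y$ be their classes in $\gr^p$. The identities $[D,D^2]=0$ and $D(D\varphi)=D^2\varphi$ give $dx=0$ and $dy=\mu x$. Apply \eqref{eq:cone}, and lift $x'$ and $y'$ to elements $T$ and $\chi$ of $F^p$, of degrees $1$ and $0$. Since $2p\ge p+1$, we have, modulo $F^{p+1}$,
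\[
(D-T)^2\equiv D^2-[D,T]\equiv0,\qquad (D-T)(\varphi-\chi)\equiv D\varphi-T\varphi-D\chi\equiv0 .
\]
Replace $(D,\varphi)$ by $(D-T,\varphi-\chi)$ and repeat. By completeness, the process converges to a pair with $D^2=0$ and $D\varphi=0$. Neither $\partial$ nor $a$ has changed.
\end{proof}

\begin{dfn}
A \emph{decomposition} of $V$ is a pair $(D,\varphi)$, where $D$ is a representation up to homotopy on the complex $E=E(V)$ and $\varphi\colon V\to G\ltimes E$ is a morphism with $E(\varphi)=\id$.
\end{dfn}

Taking $E'$ to be the trivial representation $\R$ in part (2), we see that the linear cohomology of $V$ is the cohomology of $\Hom_G(E,\R)$. For semidirect products over an ordinary Lie groupoid, a result of this kind is proved in \cite{dHOS}.

\subsection{Dependence on the decomposition}

\begin{prop}\label{prop:unique}
Let $(D,\varphi)$ and $(D',\varphi')$ be decompositions of $V$. There exist a gauge transformation $T$ and a degree $-1$ element $h\in F^1C(V;E)$ such that $D'T=TD$ and $T\varphi-\varphi'=D'h$. In particular,
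\[
\varphi|_K-\varphi'|_K=\partial h+h\partial .
\]
\end{prop}

\begin{proof}
Let $E'=(E,D')$. The element $x=d(\id)=D'-D$ is a cocycle in $F^1\Hom_G(E,E')$, and $y=\varphi-\varphi'$ lies in $F^1C(V;E')$. We have $x\varphi=D'\varphi=D'y$. By Theorem \ref{thm:exist}(2) with $p=1$, we may apply \eqref{eq:cone}. Set $T=\id-x'$ and $h=y'$. The last formula follows from \eqref{eq:oncore}.
\end{proof}

\section{The moduli of higher vector bundles}\label{sec:moduli}

\subsection{Acyclic summands}
Let $E$ be a representation up to homotopy and $K$ a core complex. We will work inside the higher vector bundle
\[
U=U(E,K)=(G\ltimes E)\oplus I(K).
\]
Its core is $t^*E_n\oplus K_n\oplus d_n^*K_{n-1}$, with $\partial(e,k,k')=(\partial e,k',0)$.

\begin{lemma}\label{lem:split}
Let $\pi\colon U\to I(B)$ be a morphism that is surjective on cores. Then $\pi$ has a section. Hence $\ker\pi$ is a higher vector bundle and $U\cong\ker\pi\oplus I(B)$.
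\end{lemma}

\begin{proof}
Set $B'_n=E_n^+\oplus K_n$. Using \eqref{eq:j}, form $j'=j\oplus\id\colon I(B')\to U$, and let $f=\pi j'$. On spheres, $f$ is a sequence of bundle maps $f_n\colon B'_n\to B_n$.

We claim that each $f_n$ is surjective. Let $b\in B_g$ with $g\in G_n$. Choose $w$ in the core of $U$ over $u_ng$ with $\pi w=(0,b)$. Then $\pi\partial w$ is the sphere $b$. On the other hand, $\partial w$ has the form $(\partial e,k,0)$, so it is the image under $j'$ of the sphere $(e,k)$. This proves the claim.

Choose right inverses of the $f_n$. Applied componentwise, they give a morphism $c\colon I(B)\to I(B')$. The morphism $fc$ is the identity on spheres, so it is invertible by Lemma \ref{lem:basic}(3). The required section is $j'c(fc)^{-1}$. Finally, a direct summand of a higher vector bundle inherits the Kan condition.
\end{proof}

\begin{prop}\label{prop:embed}
Let $\varphi\colon V\to G\ltimes E$ be a weak equivalence. Set $K=K(V)$ and $\psi=\varphi|_K$. Then $\psi\colon K\to t^*E$ is a quasi-isomorphism of core complexes. The morphism $\iota=(\varphi,r)\colon V\to U(E,K)$ embeds $V$ as a direct summand with acyclic complement.
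\end{prop}

\begin{proof}
On cores, $\iota$ is given by
\begin{equation}\label{eq:iota}
k\mapsto(\psi k,\,k,\,\partial k).
\end{equation}
So $\iota$ is injective, and $Q=U/\iota V$ is a simplicial vector bundle.

The projection $U\to Q$ is a Kan fibration. To see this, take a horn in $U$ and a filler of its image in $Q$, and lift the filler to $U$. The lift differs from the given horn by a horn in $V$, which we can fill and subtract. Since the inclusion of a vertex in a horn is anodyne, every horn in $Q$ lifts to $U$, and so can be filled over any prescribed simplex of $G$. Thus $Q$ is a higher vector bundle.

Lifting elements of $K(Q)$ along the zero horn shows that
\[
0\to K\to K(U)\to K(Q)\to0
\]
is exact. Over $M$, the first map is a quasi-isomorphism, so $Q$ is acyclic. By Lemma \ref{lem:acyclic}, $Q\cong I(B)$ for some $B$. The cores of $I(B)$ and $I(K)$ are exact, so the long exact sequence along each flag shows that $\psi$ is a quasi-isomorphism. The last assertion follows from Lemma \ref{lem:split}.
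\end{proof}

\subsection{The classification}
Fix a complex of vector bundles $(E,\partial)$ over $M$.

\begin{dfn}
A \emph{marked core} over $E$ is a core complex $K$ with a quasi-isomorphism $\psi\colon K\to t^*E$ that restricts to an isomorphism over $M$. Two marked cores $(K,\psi)$ and $(K',\psi')$ are \emph{equivalent} if there exist an isomorphism of core complexes $a\colon K\to K'$ and bundle maps $h_n\colon K_n\to t^*E_{n+1}$, vanishing over $M$, such that
\[
\psi'a-\psi=\partial h+h\partial .
\]
A marked core is \emph{trivial} if it is equivalent to $(t^*E,\id)$.
\end{dfn}

Marked cores involve only vector bundles and bundle maps, and no action of $G$. Let $\mathcal K(E)$ be the set of their equivalence classes. Let $\mathcal R(E)$ be the set of gauge classes of representations up to homotopy on $(E,\partial)$. Let $\mathcal V(E)$ be the set of higher vector bundles $V$ equipped with an identification $E(V)=E$, modulo isomorphisms that induce the identity on $E$.

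\begin{thm}\label{thm:main}
Let $G$ be a higher Lie groupoid and $E$ a nonnegatively graded complex of vector bundles over $G_0$. There is a bijection
\[
\mathcal V(E)\longrightarrow\mathcal R(E)\times\mathcal K(E),\qquad
V\longmapsto\big([D],\,[K(V),\varphi|_{K(V)}]\big),
\]
where $(D,\varphi)$ is any decomposition of $V$.
\end{thm}

\begin{proof}
Decompositions exist by Theorem \ref{thm:exist}, and they give marked cores by Proposition \ref{prop:embed}. By Proposition \ref{prop:unique}, the two classes do not depend on the decomposition.

To prove injectivity, let $V$ and $V'$ have the same invariants. Choose decompositions $(D,\varphi)$ and $(D',\varphi')$, with marked cores $(K,\psi)$ and $(K',\psi')$. By \eqref{eq:oncore}, composing $\varphi$ with a gauge transformation does not change $\psi$, so we may assume that $D=D'$. Let $a$ and $h$ be as in the definition of equivalence. Replacing $\varphi$ by $\varphi+D(hr)$, we may also assume that $\psi=\psi'a$. In particular, $a$ is the identity over $M$.

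Identify $K$ with $K'$ by means of $a$. Proposition \ref{prop:embed} gives embeddings $\iota$ and $\iota'$ of $V$ and $V'$ into the same bundle $U(E,K)$, and by \eqref{eq:iota} they agree on cores. Let $\rho$ be a retraction of $\iota'$. Then $\rho\iota\colon V\to V'$ is the identity on cores. It is therefore an isomorphism, and it induces the identity on $E$.

To prove surjectivity, let $D$ and $(K,\psi)$ be given, and set $U=U(E,K)$. Formula \eqref{eq:iota} defines an injective quasi-isomorphism $K\to K(U)$. Its cokernel is exact, so by Lemma \ref{lem:acyclic} it is the core of some $I(B)$. Consider the components $K(U)_n\to B_n$ of the quotient map, and extend them to normalized maps $U_n\to B_n$. These define a morphism $\pi\colon U\to I(B)$. On cores, $\pi$ is the quotient map, because a chain map into the core of $I(B)$ is determined by its components in the $B_n$.

By Lemma \ref{lem:split}, $V=\ker\pi$ is a higher vector bundle, and its core is $K$. The projection $\varphi\colon V\to G\ltimes E$ restricts to $\psi$ on cores. If we identify $E(V)$ with $E$ through $\psi|_M$, then $(D,\varphi)$ is a decomposition with the prescribed invariants.
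\end{proof}

Changing the identification $E(V)=E$ by an automorphism $b$ of $E$ replaces $(D,\psi)$ by $(bDb^{-1},b\psi)$. Hence the isomorphism classes of higher vector bundles whose normalized complex is isomorphic to $E$ are the orbits of $\mathrm{Aut}(E)$ in $\mathcal R(E)\times\mathcal K(E)$.

\begin{cor}\label{cor:two}
If $E_n=0$ for $n>1$, then $\mathcal K(E)$ is a point and $\mathcal V(E)\cong\mathcal R(E)$.
\end{cor}

\begin{proof}
Let $(K,\psi)$ be a marked core. Then $K_n=0$ for $n>1$, and $\psi_0$ is an isomorphism because $G_0=M$. A quasi-isomorphism of $2$-term complexes that is bijective in degree $0$ is also bijective in degree $1$.
\end{proof}

When $G$ is a Lie groupoid, this is the correspondence of \cite{GSM}.

\subsection{Bundles that admit a cleavage}\label{sec:cleavage}

\begin{thm}\label{thm:cleavage}
For a higher vector bundle $V$, the following are equivalent:
\begin{enumerate}
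\item $V$ admits a cleavage;
\item $V$ admits a normal weakly flat cleavage;
\item $V$ is isomorphic to a semidirect product;
\item the marked core of $V$ is trivial.
\end{enumerate}
Moreover, for every $V$ there is an acyclic bundle $W$ such that $V\oplus W$ satisfies these conditions.
\end{thm}

\begin{proof}
The identity map is a decomposition of $G\ltimes E$, and its marked core is trivial. So (4) implies (3) by Theorem \ref{thm:main}. Conversely, let $\varphi\colon V\to G\ltimes E'$ be an isomorphism. Transporting the representation up to homotopy along $E(\varphi)^{-1}$, we obtain a decomposition of $V$ that is an isomorphism, and (4) follows. Proposition \ref{prop:sdp} shows that (3) implies (2), which implies (1). It remains to deduce (3) from (1).

Let $\Sigma$ be a cleavage and $(D,\varphi)$ a decomposition. We will change $\varphi$ by a coboundary so that it becomes injective on spheres. Fix $n\ge1$ and $g\in G_n$. Define simplices
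\[
g^j=(\underbrace{0,\dots,0}_{j},j,\dots,n)^*g\in G_n,\qquad
y^j=(\underbrace{0,\dots,0}_{j+1},j,\dots,n)^*g\in G_{n+1},
\]
the first for $1\le j\le n+1$ and the second for $1\le j\le n$. Here an order-preserving map is written as its list of values. We have $g^1=g$ and $g^{n+1}=t(g)\in M$, and
\[
d_jy^j=g^j,\qquad d_{j+1}y^j=g^{j+1}.
\]
The spaces $K^j_g$ are complementary to $\Sigma_g$, so they form a subbundle of $V_n$. Let $\pi^j$ be the projection onto it along $\Sigma_n$. It fixes all spheres.

Given $v\in V_g$, set $v^1=v$, and define $w^j$ and $v^{j+1}$ recursively as follows. Let $w^j$ be the unique element of $\Sigma$ over $y^j$ such that
\[
d_jw^j=\pi^jv^j,\qquad d_iw^j=0\quad(i\ne j,j+1),
\]
and let $v^{j+1}=d_{j+1}w^j$. The prescribed faces do form a horn, because $\pi^jv^j\in K^j$. The map taking an element of $\Sigma_{n+1}$ to these faces is an injective bundle map, so $w^j$ depends smoothly and linearly on $v$. We obtain a bundle map
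\[
h_n\colon V_n\to t^*E_{n+1},\qquad h_n(v)=\sum_{j=1}^n(-1)^{n-j}\varphi(w^j).
\]

Now suppose that $v$ is a sphere. By the simplicial identities, so is every $v^j$. If $v^{j+1}=0$, then $w^j\in\Sigma\cap K^j=0$, and so $v^j=0$. Hence $v\mapsto v^{n+1}$ is injective on $Z_g$. Since $d_0w^j=0$, equation \eqref{eq:cocycle} for $w^j$ reduces to
\[
\partial\varphi(w^j)=(-1)^{n-j}\big(\varphi(v^{j+1})-\varphi(v^j)\big).
\]
The sphere $v^{n+1}$ lies over $M$, so it belongs to $E_n$ and $\varphi(v^{n+1})=v^{n+1}$. Summing over $j$, we obtain $\varphi(v)+\partial h_n(v)=v^{n+1}$.

Set $h_0=0$ and $\varphi'=\varphi+D(hr)$. By \eqref{eq:oncore}, $\varphi'(v)=v^{n+1}$ for every sphere $v$ of dimension $n\geq1$, and $\varphi'$ is the identity on $V_0$. So $\varphi'\colon V\to G\ltimes E$ is injective on spheres. Both cores have rank $\rk E_n$ in degree $n$, so $\varphi'$ is an isomorphism by Lemma \ref{lem:basic}(3).

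For the last assertion, let $V$ be arbitrary. Proposition \ref{prop:embed} gives $V\oplus I(B)\cong(G\ltimes E)\oplus I(K)$. Choose bundles $K'_n$ such that $K_n\oplus K'_n$ is trivial, and let $W=I(B\oplus K')$. Then $V\oplus W\cong(G\ltimes E)\oplus I(K\oplus K')$, which has a cleavage by Proposition \ref{prop:sdp} and Example \ref{ex:pullback}.
\end{proof}

\subsection{Classification of regular bundles}
We call $V$ \emph{regular} if each differential of $E(V)$ has constant rank. This is automatic when $M$ is a point.

\begin{thm}\label{thm:regular}
The assignment $(H,B)\mapsto(G\ltimes H)\oplus I(B)$ is a bijection onto the isomorphism classes of regular higher vector bundles from the isomorphism classes of pairs consisting of
\begin{itemize}
\item a minimal representation up to homotopy $H$ of $G$, and
\item a sequence of vector bundles $B_n\to G_n$, $n\ge0$.
\end{itemize}
The bundle corresponding to $(H,B)$ is isomorphic to a semidirect product if and only if $B_n\cong t^*(B_n|_M)$ for all $n$.
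\end{thm}

\begin{proof}
Bundles of the stated form are clearly regular. Conversely, let $V$ be regular, and let $H$ be the homology of $E(V)$, with zero differential. Choose a quasi-isomorphism $E(V)\to H$. Theorem \ref{thm:exist} gives a minimal representation up to homotopy on $H$ and a weak equivalence $\varphi\colon V\to G\ltimes H$.

For $g\in G_n$, let $B_g$ be the kernel of $\varphi\colon Z_g\to (H_n)_{t(g)}$. By Proposition \ref{prop:embed}, this map is surjective, and
\begin{equation}\label{eq:boundaries}
B_g=\partial K_y\qquad\text{whenever } d_{n+1}y=g .
\end{equation}
Starting from $Z_0=K_0$, we see inductively that $Z_n$ and $B_n$ are subbundles. Indeed, they are the kernels of the surjections $K_n\to d_n^*B_{n-1}$ and $Z_n\to t^*H_n$. In particular,
\[
\rk K_n=\rk H_n+\rk B_n+\rk B_{n-1}.
\]
Choose projections $p_n\colon K_n\to B_n$. The morphism $(\varphi,pr)\colon V\to(G\ltimes H)\oplus I(B)$ is injective on spheres, so it is an isomorphism by Lemma \ref{lem:basic}(3).

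For uniqueness, suppose that also $V\cong(G\ltimes H')\oplus I(B')$ with $H'$ minimal. Formula \eqref{eq:boundaries} describes $B$ intrinsically, and it shows that $B'\cong B$. The projection $\varphi'\colon V\to G\ltimes H'$ is a weak equivalence. By Theorem \ref{thm:exist}(2), there is a morphism $T\colon H\to H'$ such that $T\varphi$ is cohomologous to $\varphi'$. By \eqref{eq:oncore}, $T_0E(\varphi)$ is chain homotopic to $E(\varphi')$. So $T_0$ is a quasi-isomorphism between complexes with zero differential. Thus $T_0$ is invertible, and so is $T$.

If $V=G\ltimes E$, then \eqref{eq:boundaries} gives $B_n=t^*(\partial E_{n+1})$. Conversely, if every $B_n$ is a pullback under $t$, then $V$ has a cleavage by Example \ref{ex:pullback}, and Theorem \ref{thm:cleavage} applies.
\end{proof}

The order is at most $N$ exactly when $H_n=0$ for $n>N$ and $B_n=0$ for $n\ge N$. For $N=1$, only $B_0$ remains, and the two summands are the type $0$ and type $1$ summands of \cite[\S6]{GSM}.

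\section{Examples: proper groupoids and tangent bundles}\label{sec:examples}

\subsection{Proper Lie groupoids}
Over a proper groupoid, the first item in Theorem \ref{thm:regular} also becomes explicit. The strictification argument below is the standard one (cf.\ \cite{AC}).

\begin{cor}
Let $G$ be a proper Lie groupoid. Regular higher vector bundles over $G$ are classified by a sequence of ordinary representations $H_n$ of $G$ and a sequence of vector bundles $B_n\to G_n$. For a compact Lie group, this classifies all higher vector bundles.
\end{cor}

\begin{proof}
Let $(H,D)$ be minimal. Then $R_1$ is a representation on each $H_n$. Let $D^0$ be obtained from $D$ by deleting all $R_p$ with $p\ge2$. If $D-D^0\in F^p$ with $p\ge2$, then its leading term is a $p$-cocycle with values in the representations $\Hom(H_k,H_{k+p-1})$.

The differentiable cohomology of a proper Lie groupoid with values in a representation vanishes in positive degrees \cite[Proposition 1]{C}. So the leading term equals $[D^0,Y]$ for a normalized $(p-1)$-cochain $Y$, and conjugation by $\id+Y$ moves $D-D^0$ into $F^{p+1}$. These gauge transformations converge, so $D$ is gauge-equivalent to $D^0$. Finally, if $T$ is an isomorphism of minimal representations up to homotopy, then $T_0$ intertwines the representations $R_1$.
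\end{proof}

\begin{ex}
The marked core is not detected by the vector bundles $V_n$. Let $G$ be the $2$-torus. Let $H_1=H_2=\R$ be trivial representations, let $B_1\to G$ be an oriented plane bundle with Euler number $2m$, and let all other $H_n$ and $B_n$ vanish.

The bundle $V_n$ is the sum of $\binom{n+1}{2}$ pullbacks of $B_1$ and a trivial bundle of rank $n+\binom n2=\binom{n+1}2$. Since $B_1\oplus\R$ is trivial, so is every $V_n$. For $m=0,1,2,\dots$, we obtain weakly equivalent higher vector bundles of order $2$ whose underlying vector bundles are isomorphic in every degree. By Theorem \ref{thm:regular}, they are pairwise nonisomorphic, and only the first admits a cleavage.
\end{ex}

\subsection{The tangent bundle}
The tangent bundle $TG$ of a higher Lie groupoid is a higher vector bundle, and the adjoint representation is defined in \cite{T} by splitting it. For a Lie groupoid, the adjoint representation determines $TG$. In general, Theorem \ref{thm:main} shows that one also needs the marked core of $TG$, and that nothing more is needed.

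\begin{ex}
Let $X$ be a pointed manifold. Let $G$ be the Lie $2$-groupoid whose $n$-simplices are the labelings of the edges of $\Delta^n$ by points of $X$, where degeneracies insert the base point. Then $TG=I(B)$, with $B_1=TX$ and $B_n=0$ otherwise. So $TG$ is acyclic, and its marked core records the tangent bundle of $X$. By Theorems \ref{thm:cleavage} and \ref{thm:regular}, $TG$ admits a cleavage if and only if $X$ is parallelizable.
\end{ex}

\appendix
\section{The graded pieces of the linear cochains}\label{app}

Here we prove Proposition \ref{prop:serre}. Let $\mathcal L^n$ be the space of all fiberwise linear functions on $V_n$, filtered by the same rule as $L^n$. Each $F^p\mathcal L$ is a cosimplicial vector space whose normalized part is $F^pL$. Normalization is exact, so $\gr^pL$ is the normalized part of $\gr^p\mathcal L$.

\subsection{Reduction to a single simplex}
For $g\in G_p$, let
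\[
S(g)_n=\bigoplus_{\eta\colon[n]\twoheadrightarrow[p]}V_{\eta^*g},
\]
where the sum is over order-preserving surjections. An operator $\theta^*$ maps the summand $\eta$ to the summand $\eta\theta$ if $\eta\theta$ is surjective, and to zero otherwise. As $g$ varies, we obtain a simplicial object $S$ in vector bundles over the fixed manifold $G_p$. For a vector bundle $W\to G_p$, let $\Gamma_0(W)$ denote the sections that vanish at degenerate simplices.

\begin{lemma}\label{lem:gr}
Restriction gives a cosimplicial isomorphism $\gr^p\mathcal L\cong\Gamma_0(S^*)$.
\end{lemma}

\begin{proof}
By the definition of the filtration, restriction is a cosimplicial map $F^p\mathcal L\to\Gamma_0(S^*)$ with kernel $F^{p+1}\mathcal L$. We must show that it is surjective.

Let $\sigma$ be a section in $\Gamma_0(S_n^*)$ supported in a single summand $\eta$. Since $V_n$ is a summand of a trivial bundle, we can write $\sigma=\sum f_a\,\ell_a|_\eta$ with $f_a\in A^p$ and $\ell_a\in\mathcal L^n$. Define $\lambda\colon[p]\to[n]$ by $\lambda(i)=\min\eta^{-1}(i)$, and set
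\[
\ell(v)=\sum f_a(\lambda^*g)\,\ell_a(v)\qquad\text{for } v\in V_g .
\]
Since the $f_a$ are normalized, $\ell\in F^p\mathcal L^n$. Its restriction to the summand $\eta$ is $\sigma$. Its restriction to a summand $\eta'$ vanishes unless $\eta'\lambda=\id$, and this condition forces $\eta'\ge\eta$ pointwise. Surjectivity follows by descending induction on $\eta$.
\end{proof}

\subsection{The computation over a simplex}
Give $S(g)$ the differential $\sum(-1)^id_i$. For a vertex $x$, the complex $S(x)$ is that of the simplicial vector space $V|_x$. Define $\kappa\colon S(g)_n\to S(s(g))_{n-p}$ by $v\mapsto v_{[p,n]}$ on the summand $\eta=(0,1,\dots,p,\dots,p)$, and by zero on the other summands.

\begin{lemma}\label{lem:kappa}
The map $\kappa$ commutes with the differentials up to the sign $(-1)^p$, and it is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $p\ge1$. Define $\kappa_1\colon S(g)_n\to S(d_0g)_{n-1}$ to be $d_0$ on the summands with $\eta^{-1}(0)=\{0\}$ and zero on the others. Then $\kappa$ is a composite of $p$ maps of this form.

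Let $S'$ be defined like $S(g)$, but using all $\eta\colon[n]\to[p]$ whose image contains $\{1,\dots,p\}$. As a graded space, $S'=S(g)\oplus S(d_0g)$. The second summand is a subcomplex, and the off-diagonal part of the differential is $\kappa_1$. So $\kappa_1$ anticommutes with the differentials, and it suffices to show that $S'$ is acyclic.

Write $\eta=(0^j,\eta')$, where $\eta'$ is a list of $m\geq 1$ nonzero values. Filter $S'$ by $m$. This filtration is finite in each degree. The associated graded complex is a sum, over $\eta'$, of the complexes
\[
X_j=V_{(0^j,\eta')^*g}\quad(j\ge0),\qquad\text{with differential }\sum_{i<j}(-1)^id_i .
\]
The first $j$ faces and degeneracies on $X_j$ make $X$ an augmented simplicial vector space, with $X_j$ in degree $j-1$. By the normalization theorem, $X$ is acyclic provided that the following holds: for each $v\in X_j$ with $d_iv=0$ for all $i<j$, there exists $w\in X_{j+1}$ with $d_0w=v$ and $d_iw=0$ for $1\le i\le j$.

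These conditions prescribe a lift on the union $Y$ of the faces $d_0,\dots,d_j$ of $\Delta^{j+m}$. They are compatible by the hypothesis on $v$. Since $m\ge1$, all of these faces contain the last vertex. Hence $w$ exists by Lemma \ref{lem:basic}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:serre}]
By Lemma \ref{lem:kappa}, $\kappa$ is a quasi-isomorphism between complexes of vector bundles over $G_p$, and hence a homotopy equivalence through bundle maps. Its transpose therefore induces a $C^\infty(G_p)$-linear homotopy equivalence
\[
A^p\otimes_{A^0}\gr^0\mathcal L=\Gamma_0\big(s^*(V|_M)^*\big)\longrightarrow\Gamma_0(S^*)=\gr^p\mathcal L .
\]
This map is the product $f\otimes\ell\mapsto f\star\ell$. Indeed, for $f\in A^p$, the value $f((\eta^*g)_{[0,p]})$ vanishes unless $\eta$ is the identity on $[0,p]$, and in that case it equals $f(g)$. The left $A^0$-module structures on both sides are induced by $t^*\colon A^0\to C^\infty(G_p)$.

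Finally, the inclusion of the normalized part of a cosimplicial module is a homotopy equivalence of complexes of modules. Applying this to $\gr^0\mathcal L$ and $\gr^p\mathcal L$, we conclude that $\mu_p$ is a homotopy equivalence.
\end{proof}

\end{document}
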